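# Pruning stable Galton–Watson trees: a short proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berzunza Ojeda and Winter proved that the edge, vertex and mixed pruning processes of conditioned stable Galton–Watson trees converge to those of the stable tree, in the leaf-sampling weak vague topology. We give a short proof of the full theorem, with one argument for all indices $\alpha\in(1,2]$. It combines a reflection estimate for vertices of small degree with a convergence criterion that involves only two sampled points.

## 1. The theorem

### Bi-measure trees

In a rooted real tree with root $\rho$, write $x\preceq y$ if $x\in[\rho,y]$, and $x\prec y$ if also $x\ne y$. The last common ancestor of $x$ and $y$ is $x\wedge y$.

A *bi-measure tree* $(T,\mu,\nu)$ [LVW] carries a finite sampling measure $\mu$ and a $\sigma$-finite pruning measure $\nu$. The measure $\nu$ vanishes on the $\mu$-leaves, and $\nu([\rho,x])<\infty$ for $\mu$-a.e. $x$. In the *pruning process*, marks fall as a Poisson process of intensity $dt\otimes\nu$. At each time one keeps the points $x$ for which $[\rho,x]$ is still unmarked, and restricts both measures to them.

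Suppose that $\mu_N$ and $\mu$ are probability measures. Then $(T_N,\mu_N,\nu_N)\to(T,\mu,\nu)$ in the *leaf-sampling weak vague* (LWV) topology if the following holds for every $n$. The subtree $S_N$ spanned by the root and i.i.d. $\mu_N$-samples $u_1,\dots,u_n$, equipped with the restriction of $\nu_N$, converges in law to its analogue in $T$ for the $n$-pointed Gromov-weak topology. Convergence in the latter topology means convergence of

$$
\int_{S_N^k}\varphi\big(\text{distance matrix of }\rho,u_1,\dots,u_n,x_1,\dots,x_k\big)\,\nu_N^{\otimes k}(dx) \tag{1}
$$

for all $k\ge0$ and all bounded continuous $\varphi$. See [LVW, Propositions 2.6 and 2.17].

### The trees

Let $\eta$ be a critical, aperiodic, non-degenerate offspring law in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Let $T_N$ be the Galton–Watson tree conditioned to have $N$ vertices. List its vertices as $v_0,\dots,v_{N-1}$ in lexicographic order. Write $|v|$ for the generation of $v$ and $c(v)$ for its number of children. For $t\in[0,1]$ put

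$$
p_N(t)=v_{\min(\lfloor Nt\rfloor,N-1)},\qquad H_N(t)=a_N|p_N(t)|,\qquad X_N(t)=b_N\sum_{i<\lfloor Nt\rfloor}\big(c(v_i)-1\big).
$$

Here $a_N=\ell(N)N^{1/\alpha-1}$ and $b_N=\ell(N)^{-1}N^{-1/\alpha}$, where $\ell$ is the slowly varying function in (D) below.

View $T_N$ as a real tree with edges of length $a_N$, and let $\mu_N$ be uniform on its vertices. Let $\nu_N^{\rm ske}$ be its length measure, and set

$$
\nu_N^{\rm bra}=\sum_v b_N\big(c(v)-1\big)^+\delta_v,\qquad \nu_N^{\rm mix}=\nu_N^{\rm ske}+\nu_N^{\rm bra}.
$$

Let $X$ be the normalized excursion of the spectrally positive $\alpha$-stable process, with jumps $\Delta_z=X(z)-X(z-)\ge0$. Let $H$ be its continuous height process. For $\alpha=2$ we normalize as in [BW]: $X$ is the standard Brownian excursion and $H=2X$.

The stable tree $T$ is the real tree coded by $H$. Let $p:[0,1]\to T$ be the projection, and let $\mu$ be the image of Lebesgue measure. Let $\nu^{\rm ske}$ be the length measure, and set

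$$
\kappa=\mathbf 1_{\{\alpha=2\}},\qquad \nu^{\rm bra}=\kappa\,\nu^{\rm ske}+\sum_z\Delta_z\,\delta_{p(z)},\qquad \nu^{\rm mix}=\nu^{\rm ske}+\nu^{\rm bra}.
$$

These are the measures of [BW]. Indeed, for $\alpha<2$ the branch points of $T$ correspond to the jumps of $X$, and $\Delta_z$ is the width of $p(z)$. Moreover $\nu^{\rm bra}([\rho,p(t)])<\infty$ for a.e. $t$, so that $\nu^{\rm bra}$ is a pruning measure [Mi, Proposition 2 and Lemma 4].

**Theorem** ([BW, Theorem 1.4]). *For each $*\in\{{\rm ske},{\rm bra},{\rm mix}\}$, the pruning process started from $(T_N,\mu_N,\nu_N^*)$ converges in law to the pruning process started from $(T,\mu,\nu^*)$. The convergence holds in the Skorokhod $J_1$ space of càdlàg paths on $[0,\infty)$ with values in the space of bi-measure trees with the LWV topology.*

### Previous work

Löhr, Voisin and Winter [LVW] introduced the topology and proved that the pruning process depends continuously on its initial state. They treated edge pruning and left vertex pruning open. He and Winkel [HW] proved invariance principles for general Galton–Watson forests in a different topology, that of Gromov–Hausdorff.

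To my knowledge, the only previous proof of the full theorem is that of Berzunza Ojeda and Winter [BW]. It starts from Dieuleveut's joint convergence [Di] of the Łukasiewicz paths of the tree and of its mirror image. It locates each vertex in both paths, which requires an appendix on the continuity of first-passage times. It then proves convergence of spanned subtrees by separate arguments for $\alpha=2$ and $\alpha<2$.

### What is new

The contribution is the proof, which makes two simplifications.

1. **Reflection is applied only to an error term.** The error on the left of the ancestral lines has the same law as the error on their right, so a union bound suffices. The reversed path, the joint convergence from [Di], the matching of indices and the first-passage analysis are not needed. One estimate, Lemma 1, replaces both Theorem 3.3 and Lemma 3.5 of [BW].
2. **Two sampled points suffice.** LWV convergence follows from convergence of the pruning mass below the common ancestor of two points (Lemma 3). This condition is linear in the pruning measure, so it handles atoms, length and their sums together.

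The reflection symmetry itself is classical. It is used to control siblings along ancestral lines by Addario-Berry, Devroye and Janson [ADJ] and, in a stable setting close to Lemma 1, by Stefánsson and Stufler [SS]. Subtracting the contribution of large jumps from an excursion comes from work on looptrees [CK, Kh, Ma], and is also used in [BW].

## 2. Standard inputs

Every input below is also used in [BW], and we use no result proved there. Throughout, $\|\cdot\|$ is the supremum norm.

**(C) Continuity** [LVW, Theorem 3.6]. The law of the pruning process on Skorokhod space depends weakly continuously on the initial bi-measure tree.

**(D) Duquesne's theorem** [Du, K1]. For a suitable slowly varying $\ell$, we have $(H_N,X_N)\to(H,X)$ in law for the $J_1$ topology.

For a càdlàg function $f$ on $[0,1]$ and $z\in(0,1]$, put

$$
r_f(z,t)=\inf_{[z,t]}f-f(z-)\quad\text{if }t\ge z,\qquad r_f(z,t)=-\infty\quad\text{if }t<z .
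$$

**Coding of a finite tree.** For vertices $v\prec u$, let $L(v,u)$ and $R(v,u)$ count the children of $v$ strictly to the left and strictly to the right of the path to $u$. Thus $L(v,u)+R(v,u)=c(v)-1$. For $t<1$ and $u=p_N(t)$, the usual properties of the Łukasiewicz path (see [LG, §1.1]) read

$$
X_N(t)=b_N\sum_{v\prec u}R(v,u), \tag{2}
$$

$$
v_i\prec u\iff r_{X_N}\big(\tfrac{i+1}N,t\big)\ge0,\quad\text{and then}\quad r_{X_N}\big(\tfrac{i+1}N,t\big)=b_NR(v_i,u). \tag{3}
$$

**Coding of the stable tree.** The continuum counterparts of (2) and (3) hold almost surely.

**(A)** For every $t\in[0,1]$, we have $X(t)=\frac\kappa2H(t)+\sum_{z:\Delta_z>0}r_X(z,t)^+$.

**(B)** For every jump time $z$, the set $\{t:p(z)\preceq p(t)\}$ is the interval $[z,z']$, where $z'=\inf\{t>z:X(t)=X(z-)\}$. Moreover $r_X(z,\cdot)$ is positive on $[z,z')$ and negative outside $[z,z']$.

For $\alpha=2$, (A) says $H=2X$ and (B) is empty. For $\alpha<2$, see [CK, Corollary 3.4] for (A), and [K2, Proposition 2.10 and §4] for (B). We recall the short proof of (A) in Section 6.

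**Coupling.** By Skorokhod's representation theorem, assume that (D) holds almost surely. Then $\|H_N-H\|\to0$, since $H$ is continuous. There are also increasing homeomorphisms $\theta_N$ of $[0,1]$ such that

$$
\|\theta_N-\mathrm{id}\|\to0,\qquad \|f_N-X\|\to0,\qquad\text{where } f_N=X_N\circ\theta_N .
$$

All but countably many $\delta>0$ are almost surely not a jump size of $X$. From now on, $\delta$ runs through a fixed sequence of such values decreasing to $0$. For fixed $\delta$ and all large $N$, the jumps of $f_N$ exceeding $\delta$ occur exactly on the finite set

$$J_\delta=\{z:\Delta_z>\delta\}.$$

Call a vertex $v$ *large* if $b_N(c(v)-1)>\delta$, and *small* otherwise. Split $\nu_N^{\rm bra}=\nu_N^{\le\delta}+\nu_N^{>\delta}$ accordingly.

## 3. Small vertices

**Lemma 1.** *Let*

$$E_N^\delta=\max_u\big|\nu_N^{\le\delta}([\rho,u])-\kappa a_N|u|\big|,$$

*where the maximum is over all vertices. For every $\varepsilon>0$,*

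$$\lim_{\delta\downarrow0}\limsup_{N\to\infty}\mathbb P(E_N^\delta>\varepsilon)=0 .$$

*Proof.* Put

$$
e_N^{R}=\max_u\Big|\,b_N\sum_{v\prec u,\ v\text{ small}}R(v,u)-\frac\kappa2a_N|u|\,\Big|,
$$

and define $e_N^L$ in the same way with $L$. We have $L+R=c-1$, and $u$ itself has $\nu_N^{\le\delta}$-mass at most $\delta$. Hence $E_N^\delta\le e_N^L+e_N^R+\delta$.

Reversing the order of the children of every vertex exchanges $e_N^L$ and $e_N^R$. It preserves the law of $T_N$, because the probability of a tree is proportional to $\prod_v\eta(c(v))$. Therefore

$$
\mathbb P(E_N^\delta>2\varepsilon+\delta)\le2\,\mathbb P(e_N^R>\varepsilon). \tag{4}
$$

To bound $e_N^R$, define

$$
\Psi_\delta f(t)=f(t)-\sum_{z:\,f(z)-f(z-)>\delta}r_f(z,t)^+ .
$$

By (2) and (3), for $t<1$ the value $\Psi_\delta X_N(t)$ is the sum of $b_NR(v,p_N(t))$ over the small vertices $v\prec p_N(t)$. Since $\Psi_\delta$ commutes with time changes,

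$$
e_N^R\le\big\|\Psi_\delta f_N-\tfrac\kappa2H_N\circ\theta_N\big\| .
$$

For large $N$ we have $\|\Psi_\delta f_N-\Psi_\delta X\|\le(1+2|J_\delta|)\|f_N-X\|$. Also $H_N\circ\theta_N\to H$ uniformly. So, almost surely,

$$
\limsup_Ne_N^R\le\|h_\delta\|,\qquad\text{where } h_\delta=\Psi_\delta X-\tfrac\kappa2H. \tag{5}
$$

By (A), $h_\delta(t)\downarrow0$ for every $t$ as $\delta\downarrow0$. Since $X$ has no negative jumps, each function $r_X(z,\cdot)^+$ is continuous apart from a jump of size $\Delta_z$ at $z$. Thus $h_\delta$ is càdlàg without negative jumps, and so it is upper semicontinuous.

Dini's argument now applies: the compact sets $\{h_\delta\ge\varepsilon\}$ decrease to the empty set, so one of them is empty. Hence $\|h_\delta\|\to0$ almost surely. Together with (4) and (5), this proves the lemma. ∎

## 4. The mass below a common ancestor

For measures $\nu_N$ on $T_N$ and $\nu$ on $T$, put

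$$
G_N(s,t)=\nu_N\big([\rho,p_N(s)\wedge p_N(t)]\big),\qquad G(s,t)=\nu\big([\rho,p(s)\wedge p(t)]\big).
$$

A superscript on $G_N$ or $G$ indicates which measure is used.

For $s\le t$ we have $G^{\rm ske}(s,t)=\min_{[s,t]}H$, while $G_N^{\rm ske}(s,t)$ is within $a_N$ of $\min_{[s,t]}H_N$. The distance from $p_N(s)$ to $p_N(t)$ is

$$d_N(s,t)=H_N(s)+H_N(t)-2G_N^{\rm ske}(s,t),$$

and the same formula gives the continuous function $d(s,t)=\operatorname{dist}(p(s),p(t))$. Therefore, almost surely,

$$
\|G_N^{\rm ske}-G^{\rm ske}\|\to0,\qquad\|d_N-d\|\to0. \tag{6}
$$

**Lemma 2.** *Let $U,V$ be independent uniform variables on $[0,1]$, independent of the trees. For each $*\in\{{\rm ske},{\rm bra},{\rm mix}\}$,*

$$G_N^*(U,V)\to G^*(U,V)\quad\text{and}\quad G_N^*(V,V)\to G^*(V,V)\qquad\text{in probability.}$$

*Proof.* By (6) and linearity, it suffices to treat $*={\rm bra}$.

Fix $\delta$. For large $N$, the large vertices are $u_N(z)=v_{N\theta_N(z)-1}$ with $z\in J_\delta$. Their masses $f_N(z)-f_N(z-)$ tend to $\Delta_z$.

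Let $z\in J_\delta$ and $t\notin\{z,z',1\}$. Then $u_N(z)\ne p_N(t)$ for large $N$. Since $r_X(z,\cdot)$ is continuous away from $z$,

$$
r_{X_N}(\theta_N(z),t)=r_{f_N}\big(z,\theta_N^{-1}(t)\big)\longrightarrow r_X(z,t).
$$

By (B), the limit is positive if $p(z)\preceq p(t)$, and negative otherwise. So (3) gives, for large $N$,

$$u_N(z)\preceq p_N(t)\iff p(z)\preceq p(t).$$

Consequently, for all $s,t$ outside a finite set, including when $s=t$,

$$
G_N^{>\delta}(s,t)\longrightarrow G^{>\delta}(s,t):=\sum_{z\in J_\delta}\Delta_z\,\mathbf 1_{\{p(z)\preceq p(s)\}}\mathbf 1_{\{p(z)\preceq p(t)\}}. \tag{7}
$$

At any point $(s,t)$, the triangle inequality gives

$$
|G_N^{\rm bra}-G^{\rm bra}|\le E_N^\delta+\kappa\,|G_N^{\rm ske}-G^{\rm ske}|+|G_N^{>\delta}-G^{>\delta}|+\sum_{z:\ \Delta_z\le\delta,\ p(z)\preceq p(t)}\Delta_z .
$$

Take $(s,t)=(U,V)$ or $(V,V)$, and let $N\to\infty$ and then $\delta\downarrow0$. The first term tends to $0$ in probability by Lemma 1. The next two tend to $0$ by (6) and (7). The last tends to $0$ because $\nu^{\rm bra}([\rho,p(V)])<\infty$. ∎

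## 5. Two points suffice

The next lemma is deterministic, and it applies equally along a subsequence.

**Lemma 3.** *Fix a realization for which (6) holds. Let $\nu_N$ and $\nu$ be pruning measures on $T_N$ and $T$. Suppose that for a.e. $t$,*

$$
G_N(t,t)\to G(t,t)<\infty\qquad\text{and}\qquad G_N(s,t)\to G(s,t)\ \text{ for a.e. } s. \tag{8}
$$

*Then $(T_N,\mu_N,\nu_N)\to(T,\mu,\nu)$ in the LWV topology.*

*Proof.* We move all the measures to $[0,1]$, where $G_N(\cdot,t)$ becomes a distribution function.

For $x\in T$, the set $\{t:x\preceq p(t)\}$ is an interval. Its smallest element $g(x)$ is the time of the first visit to $x$, so $p(g(x))=x$. Define $g_N$ on $T_N$ in the same way, using $p_N$. Then $p_N(g_N(x))$ is $x$ if $x$ is a vertex, and otherwise is the upper end of the edge containing $x$. In both cases it is within $a_N$ of $x$.

The interval property gives

$$
\text{if } x\preceq p(t)\text{ and }s\le t,\text{ then}\quad g(x)\le s\iff x\preceq p(s), \tag{9}
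$$

and likewise in $T_N$.

*One branch.* Let $m^t$ be the image under $g$ of the restriction of $\nu$ to $[\rho,p(t)]$, and define $m_N^t$ likewise. By (9), these measures live on $[0,t]$, where their distribution functions are $G(\cdot,t)$ and $G_N(\cdot,t)$. Hence (8) implies that $m_N^t\to m^t$ weakly.

*Several branches.* Call $t$ *good* if it satisfies (8) and is not the image under $g$ of an atom of $\nu$. Almost every $t$ is good, because $\nu$ has only countably many atoms.

Fix good times $t_1,\dots,t_n$, with increasing rearrangement $t_{(1)}\le\dots\le t_{(n)}$. Let $S=\bigcup_i[\rho,p(t_i)]$, and let $M$ be the image of $\nu|_S$ under $g$. Define $S_N$ and $M_N$ likewise. By (9), a point $x\in[\rho,p(t_{(i)})]$ lies on an earlier branch exactly when $g(x)\le t_{(i-1)}$. Thus

$$
M=m^{t_{(1)}}+\sum_{i=2}^n m^{t_{(i)}}\big|_{(t_{(i-1)},1]},
$$

and the same formula holds for $M_N$. Since $g$ is injective, a good time is not an atom of any $m^t$. So each restriction converges weakly, and $M_N\to M$ weakly.

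*Test functions.* Take $u_i=p_N(t_i)$ in (1). Let $D(s_1,\dots,s_k)$ be the matrix of $d$-distances between $0,t_1,\dots,t_n,s_1,\dots,s_k$. The matrix in (1) differs entrywise from $D(g_N(x_1),\dots,g_N(x_k))$ by at most $2a_N+\|d_N-d\|$, which tends to $0$.

The distances and the total masses of $M_N$ are bounded, and $\varphi$ is uniformly continuous on bounded sets. As $D$ is continuous, it follows that (1) equals

$$
\int\varphi\circ D\;dM_N^{\otimes k}+o(1)\ \longrightarrow\ \int\varphi\circ D\;dM^{\otimes k}.
$$

Since $p\circ g=\mathrm{id}$, the limit is the integral (1) for $S$, the points $p(t_i)$ and the measure $\nu$.

So the spanned subtrees converge in the pointed Gromov-weak topology for a.e. $(t_1,\dots,t_n)$. The maps $p_N$ and $p$ send Lebesgue measure to $\mu_N$ and $\mu$. Taking the $t_i$ i.i.d. uniform therefore gives the required convergence in law. ∎

**Proof of the Theorem.** Fix $*$. Every subsequence has a further subsequence along which both limits in Lemma 2 hold almost surely. Along it, by Fubini's theorem, the hypothesis of Lemma 3 holds almost surely. Hence

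$$(T_N,\mu_N,\nu_N^*)\to(T,\mu,\nu^*)$$

almost surely in the LWV topology along that further subsequence. The whole sequence therefore converges in law.

Let $F$ be a bounded continuous function on the Skorokhod space. By (C), the expectation of $F$ under the law of the pruning process is a bounded continuous function of the initial tree. Integrating this function against the laws of the initial trees proves the theorem. ∎

## 6. Two complements

**The proof of (A) for $\alpha<2$.** We recall the standard argument, to show that this input needs only textbook fluctuation theory.

Let $Z$ be the unconditioned stable process. Its ascending ladder height process is a stable subordinator of index $\alpha-1\in(0,1)$ [Be, Chapter VIII]. So the closed range of the running supremum of $Z$ is Lebesgue-null. By time reversal, almost surely the set $\{\inf_{[s,q]}Z:0\le s\le q\}$ is null for every rational $q>0$.

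By right-continuity, any value $\inf_{[s,t]}Z<Z(t)$ equals $\inf_{[s,q]}Z$ for some rational $q>t$. Hence $s\mapsto\inf_{[s,t]}Z$ has null range for all $t$ simultaneously. The same holds for $X$, which can be realized as a rescaled excursion of $Z$ above its infimum [Ch].

On $[0,t]$, the nondecreasing function $s\mapsto\inf_{[s,t]}X$ goes from $0$ to $X(t)$, and its jump at $z$ is $r_X(z,t)^+$. Since its range is null, these jumps sum to $X(t)$. This is (A).

**What the proof uses about the model.** The Galton–Watson law enters only through (D) and through invariance under reflection in (4). The theorem therefore holds, with the same proof, for every sequence of reflection-invariant random plane trees with $N$ vertices that satisfies (D).
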